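\documentclass[reqno,12pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hb}{\hbar}
\newcommand{\ls}{\lesssim}
\newcommand{\na}{\nabla}
\newcommand{\pl}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\langle x\rangle}
\newcommand{\bt}{\langle t\rangle}
\newcommand{\bp}{\langle P\rangle}
\newcommand{\rhh}{\rho^\hb}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FS}{\mathfrak{S}}
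\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\title[A short proof of uniform dispersive estimates]{A short proof of uniform dispersive estimates for the semi-classical long-range Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadama proved that the density of a small solution to the three-dimensional Hartree equation with a smooth long-range interaction decays like $t^{-3}$, uniformly in the semi-classical parameter $\hbar\in(0,1]$. We give a short, self-contained proof of this theorem. We reduce it to a decay estimate for a single wave function in a given potential, and we obtain that estimate from one energy inequality after a change of gauge. No derivative of the density and no commutator of the density operator is estimated. As a result, all commutator assumptions on the initial data can be dropped. The argument also covers the Coulomb interaction.
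\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup of the problem}
We study the Hartree equation
\begin{equation}\label{NLH}\tag{NLH}
 i\hb\pl_t\ga=\Big[-\frac{\hb^2}{2}\Delta+w*\rhh(\ga),\,\ga\Big],\qquad \ga(0)=\ga_0,
\end{equation}
for a self-adjoint trace class operator $\ga(t)$ on $L^2(\R^3)$, $t\ge0$. The interaction $w$ is real-valued, $\hb\in(0,1]$, and $\rhh(\ga)(x)=(2\pi\hb)^3\ga(x,x)$ is the density function. The aim is the estimate
\begin{equation}\label{eq:decay}
 \|\rhh(\ga(t))\|_{L^\infty}\ls\bt^{-3},\qquad \bt:=(1+t^2)^{1/2},
\end{equation}
for small data, where neither the constant nor the smallness threshold may depend on $\hb$. Without this uniformity, the admissible data could shrink to zero as $\hb\to0$, and nothing could be learned about the limiting Vlasov equation. For the Vlasov--Poisson system itself, \eqref{eq:decay} goes back to Bardos and Degond \cite{BD}.

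For $\hb=1$, the estimate \eqref{eq:decay} is due to Pusateri and Sigal \cite{PS} for short-range interactions and to Nguyen and You \cite{NY} for the Coulomb interaction. The rank-one Coulomb case had been treated by Hayashi and Naumkin \cite{HN}. Uniform dispersive estimates for short-range interactions were obtained by Hadama and Hong \cite{HH1,HH2}, who used them to compare quantum and classical scattering states. See Smith \cite{Sm} for the corresponding question at positive density.

In the long-range case, Hadama \cite{H} proved \eqref{eq:decay} uniformly in $\hb$ under the condition
\begin{equation}\label{A}\tag{\textbf{A}}
 w\in C^3(\R^3),\qquad |\pl^\alpha w(x)|\ls\bx^{-1-|\alpha|}\quad\text{for }|\alpha|\le3.
\end{equation}
We know of no other proof of that theorem. The purpose of this paper is to give a much shorter one.

\subsection{Main result}
Let $P:=-i\hb\na$. We denote by $\CB$ the bounded operators on $L^2(\R^3)$ and by $\FS^r$ the Schatten classes, and we put $\|\ga\|_{\FS^r_\hb}:=(2\pi\hb)^{3/r}\|\ga\|_{\FS^r}$. The initial data are measured by
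\begin{equation}\label{eq:Z}
 \|\ga_0\|_{\CZ^\si_\hb}:=\|\ga_0\|_{\FS^1_\hb}+\|\bx^\si\ga_0\bx^\si\|_{\CB}+\|\bp^\si\ga_0\bp^\si\|_{\CB}.
\end{equation}
Finiteness of the second term means that $\ga_0=\bx^{-\si}B\bx^{-\si}$ for some $B\in\CB$, and likewise for the third. Solutions of \eqref{NLH} are understood in the sense of the Duhamel formula \eqref{eq:Duhamel}.

\begin{theorem}\label{th:main}
Let $3/2<\si<2$, and let $w$ satisfy \eqref{A}. There are constants $\ep_0,C_0>0$, depending only on $\si$ and $w$, with the following property. For every $\hb\in(0,1]$ and every self-adjoint $\ga_0$ with $\|\ga_0\|_{\CZ^\si_\hb}\le\ep_0$, the equation \eqref{NLH} has a unique solution $\ga\in C(\R_{\ge0};\FS^1_\hb)$, and
\begin{equation}\label{eq:main}
 \sup_{t\ge0}\Big\{\|\rhh(\ga(t))\|_{L^1}+\bt^3\|\rhh(\ga(t))\|_{L^\infty}\Big\}\le C_0\|\ga_0\|_{\CZ^\si_\hb}.
\end{equation}
\end{theorem}

\begin{remark}
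The main theorem of \cite{H} is this statement with $\CZ^\si_\hb$ replaced by a norm $\CX^\si_\hb$. That norm consists of the three terms in \eqref{eq:Z}, together with weighted Hilbert--Schmidt norms of $\ga_0$ and various norms of the single and double commutators of $\ga_0$ with $x/\hb$ and $\na$. Thus $\|\ga_0\|_{\CZ^\si_\hb}\ls\|\ga_0\|_{\CX^\si_\hb}$, and Theorem \ref{th:main} contains that theorem in full. As in \cite{H}, neither $\ga_0$ nor $w$ is assumed to have a sign.
\end{remark}

Our a priori estimate needs only the following consequence of \eqref{A}:
\begin{equation}\label{B}\tag{\textbf{B}}
 w\in C^2(\R^3\setminus\{0\}),\qquad |\pl^\alpha w(x)|\ls|x|^{-1-|\alpha|}\quad\text{for }|\alpha|\le2.
\end{equation}
This condition admits $w(x)=\pm|x|^{-1}$, a case left open in \cite{H}.

\begin{theorem}\label{th:coulomb}
Let $3/2<\si<2$, and let $w$ satisfy \eqref{B}. Then the conclusion of Theorem \ref{th:main} holds for the data that also satisfy $\bp^\si\ga_0\bp^\si\in\FS^2$. Uniqueness now holds among solutions whose density is bounded on $[0,T]\times\R^3$ for each $T>0$.
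\end{theorem}

\begin{remark}
The Hilbert--Schmidt condition is only qualitative: $\ep_0$ and $C_0$ do not depend on this norm. It holds for all data in $\CX^\si_\hb$.
\end{remark}

\begin{remark}
Besides its main theorem, \cite{H} obtains decay of derivatives of the density and modified scattering. We do not treat these questions.
\end{remark}

\subsection{Difficulties of the problem}
Let $\U_V(t)$ be the propagator of $\frac12P^2+V(t,x)$. A solution has the form $\ga(t)=\U_V(t)\ga_0\U_V(t)^*$ with $V=w*\rhh(\ga)$, and we expect $V$ to be of size $1/t$. This causes two problems.
\begin{itemize}
\item The potential is not integrable in time, so a phase correction is needed. Differentiating this phase costs derivatives of $V$ and, eventually, of the density.
\item The Duhamel formula carries the factor $1/\hb$, so even an integrable potential is not a uniformly small perturbation.
\end{itemize}

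\subsection{Ideas and novelties of the proof}
\subsubsection{Review of the argument in \cite{H}}
The correction in \cite{H} is the Fourier multiplier $e^{i\Psi(t,P)}$, where $\Psi(t,\xi)=\hb^{-1}\int_0^tV(\tau,\tau\xi)\,d\tau$. The proof combines a stationary phase estimate for the corrected free flow with weighted bounds for the corrected wave operator. These bounds involve four derivatives of $V$. The bootstrap must therefore control two derivatives of the density, which leads to a system of estimates for single and double commutators of $\ga(t)$.

\subsubsection{Idea of this article}
By duality, \eqref{eq:decay} for $t\ge1$ follows from the one-particle estimate
\begin{equation}\label{eq:one}
 \|\U_V(t)u_0\|_{L^\infty}\ls(\hb t)^{-3/2}\|\bx^\si u_0\|_{L^2}.
\end{equation}
In the variable $y=x/t$, the Hamiltonian becomes $\frac{1}{2t^2}P^2+F$ with $F(t,y)=V(t,ty)$. By the Sobolev inequality, \eqref{eq:one} then follows from a uniform bound on $\si$ semi-classical derivatives, and a phase may be removed first at no cost.

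We smooth $F$ at the scale $t^{-1/12}$ and gauge away only the smoothed part. The remainder is integrable in time. The smoothed part reappears as a vector potential whose derivatives grow slowly, and the factor $t^{-2}$ absorbs this growth. Both terms enter the energy estimate only through commutators with $|P|^\si$, and each commutator supplies the missing factor $\hb$. The only regularity needed is H\"older continuity of $\na V$, which already follows from the $L^1$ and $L^\infty$ bounds on the density.

\subsubsection{Relation to earlier ideas}
The individual devices are known.
\begin{itemize}
\item The reduction to a closed equation for the density, and the duality argument in Lemma \ref{lem:density}, come from \cite{HH1,H}.
\item Phase corrections depending on $x/t$ appear in Yafaev \cite{Y} and Derezi\'nski--G\'erard \cite{DG}. Splitting a potential into a smooth long-range part and a rough short-range part goes back to H\"ormander \cite{Ho}.
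\item The closest precedent for our gauge is the work of Ginibre and Velo \cite{GV1,GV2}, which builds on Nakanishi \cite{Na}. They construct modified wave operators for $\hb=1$ by energy estimates in pseudo-conformal variables, with a phase built from the low-frequency part of the potential. Huang and Xie \cite{HX} use a regularized phase for the forward problem, also with $\hb=1$.
\item For the Vlasov--Hartree system with $\hb=1$, Cavanagh \cite{C} obtains $t^{-3/2}$ decay of the wave function by a Fourier method, without derivatives of the density that generates its potential.
\item Lemma \ref{lem:comm} is an elementary case of the Kato--Ponce commutator estimates \cite{KP,Li}.
\end{itemize}
Our contribution is to show that such a gauge, with a smoothing scale independent of $\hb$, gives \eqref{eq:one} uniformly in $\hb$ under assumptions on $V$ weak enough to close the nonlinear problem at once.

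\subsection{Structure of this paper}
Section \ref{sec:prelim} contains the notation and three short lemmas. In Section \ref{sec:disp} we prove \eqref{eq:one}. In Section \ref{sec:proof} we deduce both theorems by a fixed point argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}
We fix exponents
\[
 \tfrac32<\si<2,\qquad \si-1<\mu<\theta<1,
\]
where $\mu$ and $\theta$ are chosen in terms of $\si$. Constants implied by $\ls$ and $\sim$ never depend on $\hb$ or $t$.

For $0<\nu<1$, let $[f]_\nu:=\sup_{x\ne x'}|f(x)-f(x')|/|x-x'|^\nu$ and $\|f\|_{C^\nu}:=\|f\|_{L^\infty}+[f]_\nu$. For an integer $k$, let $\|f\|_{C^k}:=\sum_{|\alpha|\le k}\|\pl^\alpha f\|_{L^\infty}$. Then $\|f\|_{C^\mu}\ls\|f\|_{C^\theta}\ls\|f\|_{C^1}$. We write $C_b^\infty$ for the smooth functions that are bounded with all their derivatives, and $\CS$ for the Schwartz class. We fix $\eta\in C_c^\infty(\{|x|<1\})$ with $\eta\ge0$ and $\int\eta=1$, and set $\eta_r:=r^{-3}\eta(\cdot/r)$.

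For $s>0$, define
\[
 \|f\|_{H^s_\hb}^2:=\|f\|_{L^2}^2+\||P|^sf\|_{L^2}^2\sim\|\bp^sf\|_{L^2}^2 .
\]
Since $\|\langle\hb\xi\rangle^{-\si}\|_{L^2_\xi}\sim\hb^{-3/2}$, Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Sobolev}
 \|f\|_{L^\infty}\ls\hb^{-3/2}\|f\|_{H^\si_\hb}.
\end{equation}

\subsection{Propagators}\label{subsec:prop}
Let $\U(t):=e^{it\hb\Delta/2}$. For real-valued $V\in C(\R_{\ge0};L^\infty)$, the Dyson series solves
\[
 i\hb\pl_t\mathcal W=\U(-t)V(t)\U(t)\mathcal W,\qquad \mathcal W(0)=\mathrm{Id},
\]
in the strong sense. Then $\U_V(t):=\U(t)\mathcal W(t)$ is the strongly continuous unitary propagator of $\frac12P^2+V$. Differentiating $\U_{V'}^*\U_V$, we find
\begin{equation}\label{eq:Lip}
 \|\U_V(t)-\U_{V'}(t)\|_\CB\le\frac1\hb\int_0^t\|V(\tau)-V'(\tau)\|_{L^\infty}\,d\tau.
\end{equation}
If $V\in C(\R_{\ge0};C_b^\infty)$, the Dyson series converges on every space $H^k\cap\bx^{-k}L^2$. In that case $\U_V(\cdot)u_0\in C^1(\R_{\ge0};\CS)$ for $u_0\in\CS$.

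For $\ga_0\in\FS^1$, the operator $\ga(t)=\U_V(t)\ga_0\U_V(t)^*$ is the unique solution in $C(\R_{\ge0};\FS^1)$ of
\begin{equation}\label{eq:Duhamel}
 \ga(t)=\U(t)\ga_0\U(-t)-\frac i\hb\int_0^t\U(t-\tau)[V(\tau),\ga(\tau)]\U(\tau-t)\,d\tau.
\end{equation}
Indeed, continuity and \eqref{eq:Duhamel} are immediate for $\ga_0$ of finite rank and extend by density. Uniqueness follows from Gronwall's inequality. A solution of \eqref{NLH} is a self-adjoint solution of \eqref{eq:Duhamel} with $V=w*\rhh(\ga)$.

\subsection{Density functions of linear operators}
For $\ga\in\FS^1$ with singular value decomposition $\sum_n\lambda_n|u_n\rangle\langle v_n|$, the density is $\rhh(\ga):=(2\pi\hb)^3\sum_n\lambda_nu_n\overline{v_n}$. It satisfies
\begin{equation}\label{eq:dual}
 \|\rhh(\ga)\|_{L^1}\le\|\ga\|_{\FS^1_\hb},\qquad
 \int f\,\rhh(\ga)\,dx=(2\pi\hb)^3\Tr(f\ga)\quad\text{for }f\in L^\infty.
\end{equation}

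\begin{lemma}\label{lem:density}
Let $K\in\CB$ be bounded from $L^2$ to $L^\infty$. Then
\begin{equation}\label{eq:HS}
 \|fK\|_{\FS^2}\le\|f\|_{L^2}\|K\|_{L^2\to L^\infty}\quad\text{for }f\in L^2.
\end{equation}
If $B\in\CB$ and $KBK^*\in\FS^1$, then
\begin{equation}\label{eq:density}
 \|\rhh(KBK^*)\|_{L^\infty}\le(2\pi\hb)^3\|K\|_{L^2\to L^\infty}^2\|B\|_\CB.
\end{equation}
\end{lemma}

\begin{proof}
Let $(e_n)$ be an orthonormal basis of $L^2$. For each unit vector $c\in\mathbb C^N$, we have $|\sum_{n\le N}c_nKe_n(x)|\le\|K\|_{L^2\to L^\infty}$ almost everywhere. Taking the supremum over a countable dense set of such $c$ and letting $N\to\infty$, we get $\sum_n|Ke_n(x)|^2\le\|K\|_{L^2\to L^\infty}^2$ almost everywhere. Integration against $|f|^2$ proves \eqref{eq:HS}.

Given $f\in L^1\cap L^\infty$, write $f=f_1\overline{f_2}$ with $|f_1|=|f_2|=|f|^{1/2}$. By \eqref{eq:HS},
\[
 |\Tr(fKBK^*)|=|\Tr((f_1K)B(f_2K)^*)|\le\|f\|_{L^1}\|K\|_{L^2\to L^\infty}^2\|B\|_\CB .
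\]
In view of \eqref{eq:dual}, this proves \eqref{eq:density}.
\end{proof}

\subsection{Basic estimates}
The factor $\hb$ in the next lemma is the source of all uniformity in this paper.

\begin{lemma}\label{lem:comm}
For $f\in C_b^\infty$ and $g\in\CS$, we have
\[
 \big\|[|P|^\si,f]g\big\|_{L^2}\ls\hb\,\|\na f\|_{C^\mu}\|g\|_{H^{\si-1}_\hb}.
\]
\end{lemma}

\begin{proof}
We use the standard formula, valid for $0<\si<2$ and $g\in\CS$ (see \cite[Section 3]{DPV}),
\[
 |\na|^\si g(x)=c_\si\,\mathrm{p.v.}\!\int\frac{g(x)-g(x+z)}{|z|^{3+\si}}\,dz.
\]
It implies
\[
 [|\na|^\si,f]g(x)=-c_\si\,\mathrm{p.v.}\!\int\frac{f(x+z)-f(x)}{|z|^{3+\si}}\,g(x+z)\,dz,
\]
and the same identity with $x_j$ in place of $f$. Setting $R(x,z):=f(x+z)-f(x)-z\cdot\na f(x)$, we obtain
\[
 [|\na|^\si,f]g(x)=\sum_{j=1}^3\pl_jf(x)\,\big([|\na|^\si,x_j]g\big)(x)-c_\si\int\frac{R(x,z)}{|z|^{3+\si}}\,g(x+z)\,dz.
\]
The operator $[|\na|^\si,x_j]$ is the Fourier multiplier $-i\si\xi_j|\xi|^{\si-2}$. Moreover,
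\[
 |R(x,z)|\le2\|\na f\|_{C^\mu}\min(|z|^{1+\mu},|z|),
\]
and $\min(|z|^{1+\mu},|z|)|z|^{-3-\si}$ is integrable because $1<\si<1+\mu$. By Plancherel's theorem and Minkowski's inequality,
\[
 \big\|[|\na|^\si,f]g\big\|_{L^2}\ls\|\na f\|_{C^\mu}\big(\||\na|^{\si-1}g\|_{L^2}+\|g\|_{L^2}\big).
\]
Multiply by $\hb^\si$ and use $\hb^\si\le\hb$.
\end{proof}

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $I$ be an interval, and let $a\in C^1(I;\CS)$ solve
\[
 i\hb\pl_ta=\frac{m(t)}2(P-A(t))^2a+G(t)a,
\]
where $m(t)\ge0$, and the vector field $A(t)$ and the function $G(t)$ are real-valued and belong to $C_b^\infty$ for each $t\in I$. Then
\[
 \frac d{dt}\|a\|_{H^\si_\hb}^2\ls\Big\{\|\na G\|_{C^\mu}+m\big(\|A\|_{C^3}+\|A\|_{C^3}^2\big)\Big\}\|a\|_{H^\si_\hb}^2 .
\]
\end{lemma}

\begin{proof}
The operator $H:=\frac m2(P-A)^2+G$ is symmetric on $H^2(\R^3)$. Hence $\|a\|_{L^2}$ is constant, and
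\[
 \frac d{dt}\||P|^\si a\|_{L^2}^2\le\frac2\hb\,\||P|^\si a\|_{L^2}\,\big\|[|P|^\si,H]a\big\|_{L^2}.
\]
Expanding the square, we have $H=\frac m2P^2-mA\cdot P+f$ with $f:=G+\frac m2(|A|^2+i\hb\Div A)$. Therefore
\[
 [|P|^\si,H]a=-m\sum_{j=1}^3[|P|^\si,A_j]P_ja+[|P|^\si,f]a.
\]
Apply Lemma \ref{lem:comm} to each term. The claim follows from $\|P_ja\|_{H^{\si-1}_\hb}+\|a\|_{H^{\si-1}_\hb}\ls\|a\|_{H^\si_\hb}$ and
\[
 m\|\na A\|_{C^\mu}+\|\na f\|_{C^\mu}\ls\|\na G\|_{C^\mu}+m\big(\|A\|_{C^3}+\|A\|_{C^3}^2\big).\qedhere
\]
\end{proof}

\section{Dispersive estimate for the perturbed propagator}\label{sec:disp}
The following linear estimate is the core of the paper. It requires no smallness of the potential.

\begin{proposition}\label{prop:disp}
Let $V\in C(\R_{\ge0};L^\infty)$ be real-valued. Assume that $V(t)\in C^1(\R^3)$ and that
\begin{equation}\label{eq:V}
 \|\na V(t)\|_{L^\infty}\le M\bt^{-2},\qquad[\na V(t)]_\theta\le M\bt^{-2-\theta}\qquad\text{for all }t\ge0.
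\end{equation}
Then, with constants depending only on $M$ and $\si$,
\begin{align}
 \|\U_V(t)\bp^{-\si}\|_{L^2\to L^\infty}&\ls\hb^{-3/2}&&\text{for }t\ge0,\label{eq:bounded}\\
 \|\U_V(t)\bx^{-\si}\|_{L^2\to L^\infty}&\ls(\hb t)^{-3/2}&&\text{for }t>0.\label{eq:dispersive}
\end{align}
\end{proposition}

\begin{proof}
\step{Step 0: Reduction to smooth solutions.}
The potential $V_\ep:=\eta_\ep*V$ belongs to $C(\R_{\ge0};C_b^\infty)$, satisfies \eqref{eq:V} with the same $M$, and obeys $\|V_\ep(t)-V(t)\|_{L^\infty}\le M\ep$. By \eqref{eq:Lip}, $\U_{V_\ep}(t)\to\U_V(t)$ in $\CB$ as $\ep\to0$. An $L^\infty$ bound is preserved under limits in $L^2$, and $\CS$ is dense in both $\bp^{-\si}L^2$ and $\bx^{-\si}L^2$. It is therefore enough to estimate $u(t):=\U_V(t)u_0$ for $V\in C(\R_{\ge0};C_b^\infty)$ and $u_0\in\CS$. Then $u\in C^1(\R_{\ge0};\CS)$.

\step{Step 1: Proof of \eqref{eq:bounded}.}
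Use Lemma \ref{lem:energy} with $m=1$, $A=0$ and $G=V$. Since $\|\na V(t)\|_{C^\mu}\ls\bt^{-2}$, Gronwall's inequality gives $\|u(t)\|_{H^\si_\hb}\ls\|u_0\|_{H^\si_\hb}$. Now \eqref{eq:bounded} follows from \eqref{eq:Sobolev}.

\step{Step 2: Pseudo-conformal variables.}
For $t>0$, put
\[
 \phi(t,y):=t^{3/2}e^{-it|y|^2/(2\hb)}u(t,ty),\qquad F(t,y):=V(t,ty).
\]
From now on, $P$ and $\na$ act in the variable $y$. The chain rule gives
\begin{equation}\label{eq:phi}
 i\hb\pl_t\phi=\frac1{2t^2}P^2\phi+F\phi,
\end{equation}
and \eqref{eq:V} gives
\begin{equation}\label{eq:F}
 \|\na F(t)\|_{C^\theta}\le M\big(t\bt^{-2}+t^{1+\theta}\bt^{-2-\theta}\big)\ls\bt^{-1}.
\end{equation}
The estimate \eqref{eq:dispersive} is equivalent to
\begin{equation}\label{eq:goal}
 \|\phi(t)\|_{L^\infty}\ls\hb^{-3/2}\|\bx^\si u_0\|_{L^2}\qquad\text{for }t>0.
\end{equation}

\step{Step 3: The interval $0<t\le1$.}
Write $u(\tau)=\U(\tau)v(\tau)$. The explicit kernel of $\U(\tau)$ shows that
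\[
 \phi(\tau,y)=(2\pi i\hb)^{-3/2}\int e^{-iy\cdot x/\hb}\,e^{i|x|^2/(2\hb\tau)}v(\tau,x)\,dx.
\]
By Plancherel's theorem, $\|\phi(\tau)\|_{H^\si_\hb}\sim\|\bx^\si v(\tau)\|_{L^2}$. Moreover, $v(\tau)\to u_0$ in $\CS$ as $\tau\to0$.

Apply Lemma \ref{lem:energy} to \eqref{eq:phi} on $[\tau,1]$, with $m=t^{-2}$, $A=0$ and $G=F$. Since $A=0$, the singular coefficient $m$ does not contribute. Using \eqref{eq:F} and letting $\tau\to0$, we obtain
\begin{equation}\label{eq:short}
 \|\phi(t)\|_{H^\si_\hb}\ls\|\bx^\si u_0\|_{L^2}\qquad\text{for }0<t\le1.
\end{equation}
By \eqref{eq:Sobolev}, this proves \eqref{eq:goal} for $t\le1$.

\step{Step 4: Splitting of the potential for $t\ge1$.}
Let $r=r(t):=t^{-1/12}$, and define
\[
 L(t):=\eta_{r(t)}*F(t),\qquad G:=F-L,\qquad\Theta(t):=\int_1^tL(\tau)\,d\tau,\qquad A:=\na\Theta.
\]
By \eqref{eq:F}, we have $\|\na G\|_{L^\infty}\ls r^\theta/t$ and $[\na G]_\theta\ls1/t$. Consequently,
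\[
 |\na G(t,y+z)-\na G(t,y)|\ls t^{-1}\min(r,|z|)^\theta\le t^{-1}r^{\theta-\mu}|z|^\mu,
\]
and so
\begin{equation}\label{eq:G}
 \|\na G(t)\|_{C^\mu}\ls t^{-1-\delta},\qquad\delta:=\frac{\theta-\mu}{12}>0.
\end{equation}
Letting three derivatives fall on $\eta_r$, we also get $\|\na L(t)\|_{C^3}\ls r^{-3}\|\na F(t)\|_{L^\infty}\ls t^{-3/4}$. Integration in time yields
\begin{equation}\label{eq:Abound}
 \|A(t)\|_{C^3}\ls t^{1/4}.
\end{equation}

\step{Step 5: Change of gauge and conclusion.}
Set $a:=e^{i\Theta/\hb}\phi$ for $t\ge1$. All $y$-derivatives of $\Theta$ and of $\pl_t\Theta=L$ are continuous in $(t,y)$, and they are bounded on $[1,T]\times\R^3$ for each $T$. Thus $a\in C^1([1,\infty);\CS)$. Since $e^{i\Theta/\hb}Pe^{-i\Theta/\hb}=P-A$, the equation \eqref{eq:phi} becomes
\[
 i\hb\pl_ta=\frac1{2t^2}(P-A)^2a+Ga,\qquad a(1)=\phi(1).
\]
Lemma \ref{lem:energy}, together with \eqref{eq:G} and \eqref{eq:Abound}, gives
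\[
 \frac d{dt}\|a\|_{H^\si_\hb}^2\ls\big(t^{-1-\delta}+t^{-3/2}\big)\|a\|_{H^\si_\hb}^2 .
\]
The coefficient is integrable on $[1,\infty)$. By Gronwall's inequality and \eqref{eq:short}, we have $\|a(t)\|_{H^\si_\hb}\ls\|\bx^\si u_0\|_{L^2}$ for all $t\ge1$. Finally, $|a|=|\phi|$ because $\Theta$ is real-valued. Hence \eqref{eq:Sobolev} proves \eqref{eq:goal} for $t\ge1$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Key a priori estimate}
Let $\CY$ be the space of real-valued $\ze\in C(\R_{\ge0};L^1)$ for which
\[
 \|\ze\|_\CY:=\sup_{t\ge0}\Big\{\|\ze(t)\|_{L^1}+\bt^3\|\ze(t)\|_{L^\infty}\Big\}<\infty.
\]
By H\"older's inequality, $\CY\subset C(\R_{\ge0};L^2)$.

\begin{lemma}\label{lem:potential}
Assume \eqref{B}, and let $\ze\in\CY$. Then $V:=w*\ze$ satisfies the hypotheses of Proposition \ref{prop:disp} with $M\ls\|\ze\|_\CY$.
\end{lemma}

\begin{proof}
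Since $w\in L^\infty+L^2$, we have
\begin{equation}\label{eq:Young}
 \|w*f\|_{L^\infty}\ls\|f\|_{L^1}+\|f\|_{L^2}.
\end{equation}
Hence $V\in C(\R_{\ge0};L^\infty)$. Also $w\in W^{1,1}_{\mathrm{loc}}(\R^3)$, and $\na V=(\na w)*\ze$. For $0<|x|\le|x'|$, we have
\begin{equation}\label{eq:Holder}
 |\na w(x)-\na w(x')|\ls|x-x'|^\theta|x|^{-2-\theta}.
\end{equation}
This follows from the mean value theorem when $|x-x'|\le|x|/2$, and from $|\na w(x)|+|\na w(x')|\ls|x|^{-2}$ otherwise. For $0<s<3$, splitting the integral at $|x-y|=\bt$ gives
\[
 \int\frac{|\ze(t,y)|}{|x-y|^s}\,dy\ls\bt^{3-s}\|\ze(t)\|_{L^\infty}+\bt^{-s}\|\ze(t)\|_{L^1}\le\bt^{-s}\|\ze\|_\CY.
\]
The choice $s=2$ gives the first bound in \eqref{eq:V}. The choice $s=2+\theta$, combined with \eqref{eq:Holder}, gives the second.
\end{proof}

For self-adjoint $\ga_0\in\FS^1$, define
\[
 \Phi[\ze](t):=\rhh\big(\U_{w*\ze}(t)\,\ga_0\,\U_{w*\ze}(t)^*\big).
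\]
By Section \ref{subsec:prop}, $\Phi[\ze]$ is real-valued and belongs to $C(\R_{\ge0};L^1)$. Moreover, $\ga$ solves \eqref{NLH} if and only if $\ga=\U_{w*\ze}\ga_0\U_{w*\ze}^*$ for a fixed point $\ze$ of $\Phi$, and then $\ze=\rhh(\ga)$.

\begin{proposition}\label{prop:apriori}
Assume \eqref{B}. There is a constant $C_0$, depending only on $\si$ and $w$, such that
\[
 \|\ze\|_\CY\le1\quad\Longrightarrow\quad\|\Phi[\ze]\|_\CY\le C_0\|\ga_0\|_{\CZ^\si_\hb}.
\]
\end{proposition}

\begin{proof}
The $L^1$ bound follows from \eqref{eq:dual} and unitarity. Let $V:=w*\ze$. For $X=P$ and for $X=x$, we can write
\[
 \U_V(t)\ga_0\U_V(t)^*=KBK^*,\qquad K:=\U_V(t)\langle X\rangle^{-\si},\quad B:=\langle X\rangle^\si\ga_0\langle X\rangle^\si.
\]
By Lemma \ref{lem:potential} and Proposition \ref{prop:disp}, $\|K\|_{L^2\to L^\infty}\ls\hb^{-3/2}\bt^{-3/2}$ if we take $X=P$ for $t\le1$ and $X=x$ for $t\ge1$. Hence \eqref{eq:density} gives
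\[
 \|\Phi[\ze](t)\|_{L^\infty}\ls\hb^3\cdot\hb^{-3}\bt^{-3}\|B\|_\CB\le\bt^{-3}\|\ga_0\|_{\CZ^\si_\hb}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Set $\ep_0:=1/C_0$, and let $E$ be the closed unit ball of $\CY$. By Proposition \ref{prop:apriori}, $\Phi$ maps $E$ into itself.

Under \eqref{A}, the function $w$ is bounded. By \eqref{eq:dual} and \eqref{eq:Lip}, all real-valued $\ze,\ze'\in C(\R_{\ge0};L^1)$ satisfy
\begin{equation}\label{eq:Volterra}
 \|\Phi[\ze](t)-\Phi[\ze'](t)\|_{L^1}\le\lambda\int_0^t\|\ze(\tau)-\ze'(\tau)\|_{L^1}\,d\tau,
\end{equation}
where $\lambda:=1+2\ep_0\|w\|_{L^\infty}/\hb$. Equip $E$ with the metric
\[
 d(\ze,\ze'):=\sup_{t\ge0}e^{-2\lambda t}\|\ze(t)-\ze'(t)\|_{L^1}.
\]
Then $E$ is complete, because an $L^\infty$ bound is preserved under limits in $L^1$. By \eqref{eq:Volterra}, $\Phi$ is a contraction on $E$ with constant $1/2$.

The fixed point $\ze\in E$ yields a global solution, and $\|\ze\|_\CY=\|\Phi[\ze]\|_\CY\le C_0\|\ga_0\|_{\CZ^\si_\hb}$ is the estimate \eqref{eq:main}. The dependence of $\lambda$ on $\hb$ affects only the auxiliary metric.

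The density of any other solution in $C(\R_{\ge0};\FS^1_\hb)$ is also a fixed point of $\Phi$. By \eqref{eq:Volterra} and Gronwall's inequality, it equals $\ze$. Hence the two solutions coincide.\qed

\subsection{Proof of Theorem \ref{th:coulomb}}
Proposition \ref{prop:apriori} still applies, so we only need a substitute for \eqref{eq:Volterra}. Let $\ze,\ze'\in\CY$, and put
\[
 U:=\U_{w*\ze}(t),\qquad U':=\U_{w*\ze'}(t),\qquad D:=U-U',\qquad B:=\bp^\si\ga_0\bp^\si\in\FS^2.
\]
Then $U\ga_0U^*-U'\ga_0U'^*=D\ga_0U^*+(D\ga_0U'^*)^*$. For $f\in L^2\cap L^\infty$, the estimates \eqref{eq:HS} and \eqref{eq:bounded} give
\[
 |\Tr(fD\ga_0U^*)|=\big|\Tr\big(D\bp^{-\si}B\,(\overline fU\bp^{-\si})^*\big)\big|\le C\hb^{-3/2}\|D\|_\CB\|B\|_{\FS^2}\|f\|_{L^2},
\]
and similarly with $U'$. Here $C$ depends only on $\si$, $w$, and an upper bound for $\|\ze\|_\CY$ and $\|\ze'\|_\CY$.

By \eqref{eq:dual}, it follows that $\|\Phi[\ze](t)-\Phi[\ze'](t)\|_{L^1\cap L^2}$ is at most a $t$-independent multiple of $\|D\|_\CB$. Using \eqref{eq:Lip} and \eqref{eq:Young}, we obtain \eqref{eq:Volterra} with $L^1\cap L^2$ in place of $L^1$. The new constant $\lambda$ depends on $\hb$, $\ga_0$ and the upper bound just mentioned, but not on $t$. With this norm in the metric $d$, the contraction argument on $E$ gives a solution satisfying \eqref{eq:main}.

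For uniqueness, let $\ze'$ be the density of another solution in the stated class, and fix $T>0$. Choose a real-valued $\chi\in C_c(\R_{\ge0})$ equal to $1$ on $[0,T]$. Then $\chi\ze'\in\CY$, and $\Phi[\chi\ze']=\ze'=\chi\ze'$ on $[0,T]$. The modified \eqref{eq:Volterra} and Gronwall's inequality show that $\ze'$ agrees on $[0,T]$ with the density constructed above. Since $T$ is arbitrary, the two solutions coincide.\qed

\end{document}
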